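\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{fact}{Fact}

\newcommand{\gA}{\mathfrak{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ni}{\mathbb{N}_\infty}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\und}{{\uparrow}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\head}[1]{\medskip\par\noindent\textbf{#1}\ }

\title{Quantifying into Group Knowledge:\\ The Exact Limit of Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Logics of `knowing what' can say that a group knows the value of a variable, but they cannot compare the sets of values that different groups consider possible. We study a logic with distributed knowledge, common distributed knowledge and hypothetical values in which one can also \emph{quantify over values and count them}, with one free variable allowed in the scope of an epistemic operator. We determine exactly which operators can be quantified into without losing decidability: there is a single obstruction, which we call a \emph{fork}. The criterion is the same for equivalence relations, preorders and transitive relations. In particular, the product logics $\mathbf{K4}\times\mathbf{Diff}$ and $\mathbf{S4}\times\mathbf{Diff}$ are decidable, which answers a question of Hampson and Kurucz. So are the monodic two-variable fragments with counting and non-rigid constants of first-order $\mathbf{K4}_n$ and $\mathbf{S4}_n$. We also obtain a decidable dynamic logic of how much an intruder learns from a sequence of data-exchange events.
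\end{abstract}

\section{Introduction}

There are many ways of not knowing a secret. An intruder who does not know Alice's password may have excluded all but two candidates, or none at all. When she reads a database or overhears an announcement, what matters is the \emph{set of values} that she still considers possible. Has it shrunk? Has it shrunk by more than half? Can she exclude anything that is not publicly excluded?

The study of `knowing what' in dynamic epistemic logic goes back to Plaza \cite{Plaza}, and was continued in \cite{WF,Bal}. Baltag and Smets \cite{BS25} combined it with their data-exchange events and common distributed knowledge \cite{BS20}, and introduced terms $x_A^\theta$ for the \emph{hypothetical value} of $x$ according to a group $A$, given a condition $\theta$. In \cite{BS26} they added statements that at most $N$ values remain possible, for a fixed $N$, in a language without common knowledge. Each formula of these two logics keeps track of boundedly many values. To ask the questions above, one has to quantify \emph{into} the scope of a knowledge operator, or \emph{de re}, as in Hintikka's analysis of `knowing who' \cite{Hin}.

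Quantifying in is expensive. The usual remedy is to allow at most one free variable under each modality. Such \emph{monodic} fragments are often decidable \cite{WZ}, but equality, non-rigid terms and counting can make them undecidable again \cite{DFL,HK12,HK15}, and these are the features needed for data. The closest positive result is due to Artale, Hampson, Kontchakov, Mazzullo and Wolter \cite{AHKMW}. They show that the monodic two-variable fragment with counting and non-rigid constants is decidable over $\mathbf{K}_n$ and $\mathbf{S5}_n$, while global consequence is undecidable already for two $\mathbf{S5}$ agents and one variable.

Two questions remain. First, how much quantification is compatible with \emph{group} knowledge, which data exchange forces on us? Second, what happens without negative introspection, as in Hintikka's own logic $\mathbf{S4}$? For transitive relations, even the case of one agent, one variable and counting up to two was left open by Hampson and Kurucz \cite{HK15}, and we know of no later solution. This case is the product logic $\mathbf{K4}\times\mathbf{Diff}$. They proved that its counterpart over linear orders is undecidable.

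We answer both questions with one theorem. A step between states that a group $B$ cannot tell apart carries whatever is known de re by the subgroups of $B$. A \emph{fork} occurs when one operator ranges over two kinds of steps that carry incomparable de re information. We prove that \emph{the logic is decidable if and only if there is no fork}. For example, one may use all forms of group knowledge on sentences, and all hypothetical values, while quantifying into the knowledge of an increasing chain of coalitions.

The proof uses quasi-models \cite{WZ}, in the counting form of \cite{AHKMW}, and the usual unravelling for distributed knowledge \cite{FHV,BS25}. The difficulty is that quasi-models may have to be infinite, and that the elimination of unsuitable states need not terminate. Our main step shows that the greatest quasi-model is nevertheless \emph{definable in Presburger arithmetic}. The use of limit configurations is inspired by \cite{KM,FG}, and fixed points over lossy transitions are studied in \cite{BeS}. Those works rely on well-quasi-orders, which our orders are not. The undecidability half adapts a standard encoding of counter machines \cite{DFL,HK12,AHKMW}.

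Our static logic extends the part of the static logic of \cite{BS25} that has no function symbols and only unary predicates besides equality. Section \ref{results} explains why rigid binary predicates must be left out. We use none of the theorems of \cite{BS25,BS26}.

\section{Syntax and Semantics}

A \emph{vocabulary} consists of a set of \emph{agents} $a,b,\ldots$ and countably infinite sets of:
\begin{itemize}
\item \emph{constants} $c$, including $\und$ (`undefined');
\item \emph{basic variables} $v$, each owned by at most one agent (we write $v_a$ if $a$ is the owner);
\item \emph{rigid} unary predicates;
\item \emph{flexible} predicates of each of the arities $0$, $1$ and $2$.
\end{itemize}
A \emph{group} $A$ is a finite non-empty set of agents, and a \emph{supergroup} $\gA$ is a finite non-empty set of groups.

\head{Numbers.} Let $\Ni=\mathbb{N}\cup\{\infty\}$, with $n+\infty=\infty$. A relation on $\Ni$ is \emph{definable} if it is first-order definable in $(\Ni,+)$. The order and all elements are definable. The theory of this structure is decidable, since it can be interpreted in Presburger arithmetic. All our definability claims are effective: the defining formula can be computed.

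\head{Syntax of $QKV$.} The \emph{Quantified logic of group Knowledge of Values} has two bindable variables $\xi,\zeta$, whose roles can be interchanged. Its terms and formulas are
\[
\begin{array}{ccl}
x&::=&c \mid v \mid x|_\theta x \mid x_A^\theta\\[3pt]
\varphi&::=&\top \mid P\overline{r} \mid r=r \mid \neg\varphi \mid \varphi\wedge\varphi \mid \exists^{\geq n}\xi\,\varphi \mid \Lambda(\#\xi\,\varphi,\ldots,\#\xi\,\varphi) \mid K_A\varphi \mid C_\gA^\theta\varphi .
\end{array}
\]
Here each $r$ is a term or a bindable variable, $\theta$ is a sentence, and $\Lambda$ is a formula of the language of $(\Ni,+)$. In $\#\xi\,\varphi$, only $\xi$ may be free in $\varphi$. In $K_A\varphi$ and $C_\gA^\theta\varphi$, at most one variable is free in $\varphi$. If $\varphi$ is open, then in $C_\gA^\theta\varphi$ we require $\theta=\top$.

We write $C_\gA$ for $C_\gA^\top$, $K_a$ for $K_{\{a\}}$, and $\dia{K_A},\dia{C_\gA}$ for the duals. Knowledge of a value is the abbreviation $K_Ax:=(x_A^\top\neq\und)\vee K_A(x=\und)$.

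\head{Semantics.} A \emph{model} $\bM$ has a set of states, a non-empty countable set $D$ of \emph{values}, and a relation $R_a$ on states for each agent. Each state $s$ interprets the constants and basic variables by values $s(c),s(v)$, and the predicates by relations on $D$. Constants and rigid predicates have the same interpretation at all states, and $sR_aw$ implies $s(v_a)=w(v_a)$. We speak of a $\mathbf{K4}$-, $\mathbf{S4}$- or $\mathbf{S5}$-model if all $R_a$ are, respectively, transitive relations, preorders or equivalence relations. Throughout, $L$ is one of these three classes.

Put $R_A=\bigcap_{a\in A}R_a$. First-order constructs have their usual meaning, and $\#\xi\,\varphi\in\Ni$ is the number of values satisfying $\varphi$. For a fixed assignment of values to $\xi,\zeta$:
\begin{itemize}
\item $s\models K_A\varphi$ iff $w\models\varphi$ whenever $sR_Aw$;
\item $s\models C_\gA^\theta\varphi$ iff $s_n\models\varphi$ for every chain $s=s_0R_{A_1}s_1\cdots R_{A_n}s_n$ with $n\geq0$, all $A_k\in\gA$, and $s_k\models\theta$ for $k\geq1$;
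\item $s(x|_\theta y)$ is $s(x)$ if $s\models\theta$, and $s(y)$ otherwise;
\item $s(x_A^\theta)=d$ if $\{w(x):sR_Aw,\ w\models\theta\}=\{d\}$, and $s(x_A^\theta)=s(\und)$ if this set is not a singleton.
\end{itemize}

\head{Events.} We use the semi-public events of \cite{BS25}, on $\mathbf{S4}$- and $\mathbf{S5}$-models. An event $e={!\Phi/\sigma}$ consists of a finite set $\Phi$ of $QKV$-sentences, a group $\sigma(a)\ni a$ for each agent (the sources that $a$ reads), and a term $\sigma(v)$ for each basic variable. With finitely many exceptions, $\sigma(a)=\{a\}$ and $\sigma(v)=v$. If $\sigma(v_a)\neq v_a$, then $K_a\sigma(v_a)\in\Phi$. Put $pre_e=\bigwedge\Phi$, $e(A)=\bigcup_{a\in A}\sigma(a)$ and $e[\gA]=\{e(A):A\in\gA\}$.

The updated model $e(\bM)$ keeps the states satisfying $pre_e$, replaces $R_a$ by the restriction of $R_{\sigma(a)}$, and gives $v$ the old value of $\sigma(v)$. The formula $[e]\varphi$ holds at $s$ iff $s\not\models pre_e$ or $\varphi$ holds at $s$ in $e(\bM)$. The dynamic logic $DQKV$ adds these modalities to $QKV$, and applies common knowledge only to sentences. We write $!\theta$ for the public announcement of $\theta$, and $!(a:b)$ for the event in which $a$ reads $b$'s database.

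\section{An Example: The Password Game}

Alice has a password $v_a$. Bob and an intruder $i$ hold guesses $v_b$ and $v_i$. The intruder's candidates for the password are described by $\mathit{Cand}(\xi):=\dia{K_i}(\xi=v_a)$. Let $\gA=\{\{a\},\{b\},\{i\}\}$. The sentence
\[
\forall\xi\,\big(\dia{C_\gA}(\xi=v_a)\to\mathit{Cand}(\xi)\big)
\]
says that she can exclude only those values that are commonly known to be wrong. Suppose now that her guess is publicly rejected, by $e={!(v_i\neq v_a)}$. She loses at most one candidate, so the following is valid:
\[
v_i\neq v_a\ \to\ \#\xi\,\mathit{Cand}\ \leq\ 1+\#\xi\,[e]\mathit{Cand}.
\]
The corresponding sentence for Bob's guess is not valid, since she might know that Bob guesses correctly unless the password is one particular value. Finally,
\[
C_\gA\big(K_bv_a\ \vee\ \#\xi\,\mathit{Cand}\leq 2\cdot\#\xi\,[!(i:b)]\mathit{Cand}\big)
\]
says it is common knowledge that, unless Bob knows the password, reading his database would leave her with at least half of her candidates.

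\head{An unending inquiry.} On $\mathbf{S4}$-models, consider
\[
K_i\,\exists\xi\,\big(\mathit{Cand}\wedge\dia{K_i}\neg\mathit{Cand}\big)\ \wedge\ K_i\,(\#\xi\,\neg\mathit{Cand}<\infty).
\]
It says that one more candidate can always be excluded, although only finitely many are ever excluded. It holds when the states and values are the natural numbers, $R_i$ is $\leq$, and $v_a$ has value $n$ at state $n$. Every model of it has infinitely many candidates, and realizes infinitely many different numbers of excluded values. So no finite list of states, each described by its cardinalities, can represent such a model.

\section{Forks and Main Results}\label{results}

\head{Signatures.} An \emph{operator} is a symbol $K_A$ or $C_\gA$. A \emph{signature} $(\cO,\cR)$ consists of a finite set $\cO$ of operators and a subset $\cR\subseteq\cO$ of \emph{de re} operators. Its set of groups is $\cG=\{A:K_A\in\cO\}$, and we require $\gA\subseteq\cG$ whenever $C_\gA\in\cO$. The language $QKV(\cO,\cR)$ uses only operators in $\cO$ (with conditions $\theta$ as above) and hypothetical values of groups in $\cG$, and it \emph{applies only operators in $\cR$ to open formulas}. Note that $x_A^\theta$ and $K_Ax$ are available even if $K_A\notin\cR$.

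\head{Forks.} The operator $K_A$ \emph{covers} the group $B$ if $A\subseteq B$, and $C_\gA$ covers $B$ if $A\subseteq B$ for some $A\in\gA$. In both cases $R_B$ is contained in the accessibility relation of the operator. Let $\cR_B$ be the set of de re operators that cover $B$. A \emph{fork} consists of an operator $O\in\cO$ and groups $B_0,B_1\in\cG$, both covered by $O$, such that neither of $\cR_{B_0},\cR_{B_1}$ includes the other.

\begin{theorem}\label{main}
Let $L$ be $\mathbf{K4}$, $\mathbf{S4}$ or $\mathbf{S5}$. Satisfiability for $QKV(\cO,\cR)$ over $L$-models is decidable if and only if $(\cO,\cR)$ has no fork.

One algorithm works for all fork-free signatures. Moreover, for a sentence $\varphi_0$ and formulas $\psi_1(\xi),\ldots,\psi_n(\xi)$ of such a signature, the set of tuples $(\#\xi\,\psi_1,\ldots,\#\xi\,\psi_n)$ attained at states of $L$-models satisfying $\varphi_0$ is effectively definable.
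\end{theorem}

The following signatures have no fork:
\begin{enumerate}
\item[(i)] the individual operators $K_a$ of any number of agents, all de re;
\item[(ii)] $K_a$, $K_b$ and $K_{\{a,b\}}$, all de re;
\item[(iii)] any $\cO$, if $\cR$ consists of operators $K_{A_0},\ldots,K_{A_n}$ with $A_0\subseteq\cdots\subseteq A_n$, and possibly of common knowledge among all the agents involved.
\end{enumerate}
By contrast, $K_c$, $K_{\{a,c\}}$ and $K_{\{b,c\}}$ give a fork as soon as the last two are de re. So do de re operators $K_a,K_b$ together with common knowledge of $a$ and $b$.

Recall that $L\times\mathbf{Diff}$ is the bimodal logic of the products of a one-agent $L$-frame with a frame in which any two distinct points are related (loops are arbitrary).

\begin{corollary}
The monodic two-variable fragment with counting, equality and non-rigid constants is decidable over $\mathbf{K4}_n$ and $\mathbf{S4}_n$ with constant domains. The logics $\mathbf{K4}\times\mathbf{Diff}$ and $\mathbf{S4}\times\mathbf{Diff}$ are decidable.
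\end{corollary}
\begin{proof}
These logics have standard translations into two-sorted first-order logic, so countable models suffice. The first claim is then case (i), with ownerless basic variables as non-rigid constants. For the second, translate proposition letters by flexible unary predicates and the first box by $K_a$. Translate the second diamond, applied to $\psi$, by $\exists\zeta\,(\psi(\zeta)\wedge(\zeta\neq\xi\vee P\xi))$, where the rigid predicate $P$ marks the points with a loop.
\end{proof}

A dynamic sentence \emph{follows the protocol} $e_1,\ldots,e_n$ if, along every branch of its syntax tree, the dynamic modalities read from the outside form an initial segment of $[e_1],\ldots,[e_n]$.

\begin{theorem}\label{dynamic}
Over $\mathbf{S4}$-models and over $\mathbf{S5}$-models, satisfiability is decidable for:
\begin{enumerate}
\item $DQKV$-sentences with two agents and no common knowledge;
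\item $DQKV$-sentences that follow a protocol and in which, inside events as well, the only epistemic operator applied to open formulas is $K_i$, for one agent $i$. Any number of agents, all group operators and all hypothetical values are allowed.
\end{enumerate}
\end{theorem}

Rigid binary predicates cannot be added, even for one agent. If $v$ has no owner and $\psi$ is a quantifier-free formula in such predicates, then $\forall\xi\dia{K_a}(\xi=v)\wedge K_a\exists\xi\forall\zeta\,\psi(v,\xi,\zeta)$ is satisfiable iff the first-order sentence $\forall\exists\forall\,\psi$ is. The latter problem is undecidable \cite{KMW}.

\section{Decidability for the Static Logic}\label{static}

Fix a signature, a class $L$, and formulas $\varphi_0,\psi_1,\ldots,\psi_n$ as in Theorem \ref{main}. We consider only $\und$ and the symbols that occur in these formulas.

\head{Eliminating terms.} For each term $x$ we define a formula $\delta_x(\xi)$ equivalent to $\xi=x$. For constants and basic variables it is the \emph{name atom} $\xi=c$ or $\xi=v$. Further,
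\[
\delta_{x|_\theta y}:=(\theta\wedge\delta_x)\vee(\neg\theta\wedge\delta_y),\qquad
\delta_{x_A^\theta}:=(\varepsilon\wedge K_A(\theta\to\delta_x))\vee(\neg\varepsilon\wedge\xi=\und),
\]
where $\varepsilon:=\dia{K_A}\theta\wedge\exists\xi\,K_A(\theta\to\delta_x)$. An occurrence of $x$ in an atom $\alpha(x)$ is removed by writing $\exists\zeta(\delta_x(\zeta)\wedge\alpha(\zeta))$, using a bindable variable that does not occur in the atom. Working from the inside out, we may assume that terms occur only in name atoms.

Call a formula \emph{thin} if it is a sentence, a name atom, or one of the formulas $\theta\to\delta_x$ and $K_A(\theta\to\delta_x)$ just introduced. At any state, \emph{a thin formula holds of at most one value or of all values}. A \emph{box formula} $O\psi$ is a formula $K_A\psi$ or an open formula $C_\gA\psi$. It is \emph{wide} if it is not thin. If $O\psi$ is thin then so is $\psi$, and if it is wide then $O\in\cR$.

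\head{Contexts.} Let $\Theta_0$ be the set of subformulas of $\varphi_0,\psi_1,\ldots,\psi_n$, taken up to interchanging $\xi$ and $\zeta$. Conditions $\theta$ and counted formulas are subformulas too. A \emph{context} is a subset $\Theta\subseteq\Theta_0$ closed under subformulas. For $B\in\cG$, the context $\Theta|B$ consists of the subformulas of those formulas $K_A\psi$ and $C_\gA^\theta\psi$ in $\Theta$ whose operator covers $B$. These are the formulas that still matter after a $B$-step.

The \emph{closure} $\Sigma(\Theta)$ consists of:
\begin{itemize}
\item the members of $\Theta$ with at most one free variable, taken to be $\xi$;
\item all name atoms, and all atoms $P\xi$ with $P$ rigid;
\item the sentences $\theta\to\gamma$ and $K_A(\theta\to\gamma)$, for every sentence $\gamma=C_\gA^\theta\psi$ in $\Theta$ and $A\in\gA$.
\end{itemize}
If $O\psi\in\Sigma(\Theta)$ is a box formula and $O$ covers $B$, then $O\psi,\psi\in\Sigma(\Theta|B)$.

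\head{Types and profiles.} A \emph{$\Theta$-structure} is a non-empty countable first-order structure that interprets our symbols, as well as a new predicate for each formula $K_A\psi$ or $C_\gA^\theta\psi$ in $\Sigma(\Theta)$. This predicate is nullary for a sentence and unary otherwise. Formulas in $\Theta\cup\Sigma(\Theta)$ are evaluated by reading their outermost modal subformulas as the new predicates. For the formulas in $\Sigma(\Theta)$ we require:
\begin{enumerate}
\item[(a)] every thin formula holds of at most one element or of all elements;
\item[(b)] every $\gamma=C_\gA^\theta\psi$ implies $\psi$ and, if it is a sentence, implies $K_A(\theta\to\gamma)$ for all $A\in\gA$;
\item[(c)] if $L\neq\mathbf{K4}$, every $K_A\psi$ implies $\psi$.
\end{enumerate}
A \emph{type} is a subset of $\Sigma(\Theta)$. The type of an element is the set of formulas that hold of it. The \emph{profile} $m$ of a $\Theta$-structure assigns to each type $t$ the number $m(t)\in\Ni$ of its elements of that type. Such vectors are the \emph{$\Theta$-profiles}.

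We use one external result, from the analysis of two-variable logic with counting by Benedikt, Kostylev and Tan \cite{BKT}; see also \cite{PH}, and \cite{KT} for finite models.

\begin{fact}
Let $\chi$ be a two-variable sentence with counting quantifiers and equality, over unary and binary predicates, and let $P_1,\ldots,P_k$ be unary predicates. The set of tuples $(|P_1|,\ldots,|P_k|)\in\Ni^k$ realized in finite or countably infinite models of $\chi$ is effectively definable.
\end{fact}

Without binary predicates this is elementary, because the truth of $\chi$ then depends only on the sizes of the Boolean combinations of its predicates, counted up to a computable threshold. That case suffices for the product logics.

\begin{lemma}\label{profiles}
The set of $\Theta$-profiles is definable.
\end{lemma}
\begin{proof}
Take a disjunction over the truth values of all nullary predicates and all cardinality constraints $\Lambda(\ldots)$ in $\Theta$, and substitute these truth values. Treat name atoms as unary predicates with exactly one element, and add a predicate for each type. Conditions (a)--(c) and the definitions of the type predicates form a sentence to which the Fact applies. Finally, require each cardinality constraint to have its chosen truth value when $\#\xi\,\psi$ is read as $\sum_{t\ni\psi}m(t)$. By induction on subformulas, this holds exactly when the chosen truth values are correct.
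\end{proof}

\head{Steps.} Types $t\subseteq\Sigma(\Theta)$ and $t'\subseteq\Sigma(\Theta|B)$ are \emph{$B$-compatible} if:
\begin{enumerate}
\item for every box formula $O\psi\in\Sigma(\Theta)$ such that $O$ covers $B$, $O\psi\in t$ implies $O\psi,\psi\in t'$, and, if $L=\mathbf{S5}$, $O\psi\in t'$ implies $O\psi\in t$;
\item $t$ and $t'$ agree on the rigid atoms $P\xi$, on the atoms $\xi=c$, and on the atoms $\xi=v_a$ with $a\in B$.
\end{enumerate}
We think of a vector $m$ as a set with $m(t)$ elements of each type $t$. A \emph{matching} from $m$ to $m'$ is a bijection between the two sets. For a $\Theta$-profile $m$ and a $\Theta|B$-profile $m'$, write
\[
(m,t)\to_B(m',t')
\]
if some matching pairs only $B$-compatible types, and sends some element of type $t$ to one of type $t'$. This relation is definable: quantify over the number of pairs of each kind.

\head{Quasi-models.} A \emph{quasi-model} $Q$ assigns to each context $\Theta$ a set $Q(\Theta)$ of $\Theta$-profiles, so that the following hold whenever $m\in Q(\Theta)$ and $m(t)>0$.
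\begin{description}
\item[(*)] If $K_A\psi\in\Theta\setminus t$, then $(m,t)\to_A(m',t')$ for some $m'\in Q(\Theta|A)$ and some $t'\not\ni\psi$.
\item[(**)] If $\gamma=C_\gA^\theta\psi\in\Theta\setminus t$, then there is a \emph{witnessing chain}
\[
(m,t)=(m_0,t_0)\to_{A_1}\cdots\to_{A_k}(m_k,t_k),\qquad k\geq0,
\]
with $\psi\notin t_k$, and with $A_j\in\gA$, $m_j\in Q(\Theta|A_1|\cdots|A_j)$ and $\theta\in t_j$ for $j\geq1$.
\end{description}
Note that \emph{no type on a witnessing chain contains $\gamma$}. Otherwise compatibility and (b) would carry $\gamma$ to $t_k$, giving $\psi\in t_k$. Unions of quasi-models are quasi-models, so there is a greatest one, $Q^*$.

\begin{proposition}\label{adequacy}
\begin{enumerate}
\item Every state of an $L$-model is a $\Theta_0$-structure with profile in $Q^*(\Theta_0)$, when modal formulas are given their true extensions.
\item For every $\Theta_0$-structure $\bF_0$ with profile in $Q^*(\Theta_0)$, some $L$-model on the same domain has a state at which all formulas of $\Theta_0$ have the same extensions as in $\bF_0$.
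\end{enumerate}
\end{proposition}

\begin{proposition}\label{definable}
If the signature has no fork, then every $Q^*(\Theta)$ is effectively definable.
\end{proposition}

\noindent\emph{\textbf{Proof of Theorem \ref{main}, fork-free case.}} By Proposition \ref{adequacy}, a tuple $(k_1,\ldots,k_n)$ is attained iff there is $m\in Q^*(\Theta_0)$ with $\sum_{t\ni\varphi_0}m(t)>0$ and $k_j=\sum_{t\ni\psi_j}m(t)$ for all $j$. By Proposition \ref{definable}, this condition is effectively definable. For $n=0$ it is a sentence of a decidable theory, true iff $\varphi_0$ is satisfiable.\qed

\medskip
We prove Proposition \ref{adequacy} in the rest of this section, and Proposition \ref{definable} in the next.

For part 1, every state gives a $\Theta$-structure for every $\Theta$. If $sR_Bw$, then the $\Theta$-type of any value at $s$ is $B$-compatible with its $\Theta|B$-type at $w$. This uses transitivity, and symmetry in the case of $\mathbf{S5}$. So the identity on $D$ is a matching of the required kind, and (*) and (**) follow from the semantics. Thus the profiles of the states form a quasi-model, which is contained in $Q^*$.

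\head{Unravelling.} For part 2, let $D$ be the domain of $\bF_0$. A \emph{history} is a sequence $h=(\bF_0,B_1,\bF_1,\ldots,B_k,\bF_k)$ with $B_j\in\cG$, such that $\bF_j$ is a structure on $D$ for the context $\Theta_0|B_1|\cdots|B_j$, its profile belongs to $Q^*$, and every $d\in D$ has $B_j$-compatible types in $\bF_{j-1}$ and $\bF_j$. Write $\bF_h$ and $\Theta_h$ for the last structure and context. The histories form a tree, with edges labelled by groups.

\emph{Steps lift to the tree.} Suppose that $\bF_h$ has profile $m$, that $d$ has type $t$ in it, and that $(m,t)\to_B(m',t')$ with $m'\in Q^*(\Theta_h|B)$. After permuting the elements of type $t$, the matching sends $d$ to an element of type $t'$. Transport a structure with profile $m'$ to $D$ along this matching. This gives a $B$-child of $h$ in which $d$ has type $t'$.

Let $\bM$ have the histories as states, with the symbols interpreted at $h$ as in $\bF_h$. Let $R_a$ be the transitive, reflexive-transitive or equivalence closure, according to $L$, of the edges whose label contains $a$. By clause 2 of compatibility, this is an $L$-model. Since simple paths in a tree are unique, $R_A$ is the corresponding closure of the edges whose label includes $A$.

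\begin{lemma}[Persistence Lemma]\label{persistence}
Let the box formula $O\psi\in\Sigma(\Theta_h)$ hold of $d$ in $\bF_h$, and let $h'$ be accessible from $h$ for the operator $O$. Then $\psi\in\Sigma(\Theta_{h'})$, and it holds of $d$ in $\bF_{h'}$.
\end{lemma}
\begin{proof}
There is a walk from $h$ to $h'$ along edges whose labels are covered by $O$. It moves towards the root only if $L=\mathbf{S5}$, and contexts can only grow in that direction. So $O\psi$ stays in the closure along the walk, and stays true of $d$ by clause 1. If $L=\mathbf{K4}$ and the walk is non-empty, clause 1 gives $\psi$ at its end. Otherwise (b) or (c) does.
\end{proof}

\begin{lemma}[Truth Lemma]
For every history $h$, each $\varphi\in\Theta_h$ has the same extension at $h$ in $\bM$ as in $\bF_h$.
\end{lemma}
\begin{proof}
We use induction on $\varphi$. Atoms, connectives, quantifiers and cardinality constraints are immediate. A modal formula in $\Theta_h$ stays in the context along any walk whose labels its operator covers. So the induction hypothesis applies to its subformulas at all the histories considered below.

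If $K_A\psi$ holds of $d$ in $\bF_h$, it holds of $d$ in $\bM$ by Lemma \ref{persistence} and the induction hypothesis. If it fails, lift the step given by (*) to obtain an $A$-child where $\psi$ fails of $d$.

Let $\gamma=C_\gA^\theta\psi$. If $\gamma$ fails of $d$ in $\bF_h$, lift the chain given by (**). If $\gamma$ holds and is open, use Lemma \ref{persistence}. Finally, let $\gamma$ be a sentence true in $\bF_h$, and let $hR_Ah'$ with $A\in\gA$ and $h'\models\theta$. By (b) and Lemma \ref{persistence}, $\theta\to\gamma$ holds in $\bF_{h'}$. So does $\theta$, by the induction hypothesis, and hence $\gamma$. Thus $\gamma$ holds in the structures along every chain relevant to $C_\gA^\theta$. By (b) and the induction hypothesis, $\psi$ is true at the end of the chain.
\end{proof}

Applying the Truth Lemma at the root completes the proof of Proposition \ref{adequacy}.

\section{Defining the Greatest Quasi-Model}

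We first prove a fixed point result that does not mention logic. Let $T$ be a finite set, and let $x,y,z$ now range over $X=\Ni^T$. For a relation $\rho$ on $X$, put $\dia{\rho}Y=\{x:x\rho y\text{ for some }y\in Y\}$. Relations are composed from left to right, with the symbol `;'. An \emph{operation} on subsets of $X$ is \emph{definable} if one first-order formula over $(\Ni,+)$, with extra predicate symbols for the arguments, defines its value for all arguments.

\head{Counting orders.} A \emph{counting order} is a preorder on $X$ given by finitely many definable functions $u_i,d_j:X\to\Ni$, through
\[
x\preceq y\quad\text{iff}\quad u_i(x)\leq u_i(y)\text{ for all }i,\text{ and }d_j(x)\geq d_j(y)\text{ for all }j.
\]
Up-sets and down-sets refer to this order. Put $\Up(y)=\{z:y\preceq z\}$. For a set $P$ of indices $i$, let $\Cone(y,P)$ consist of those $z\in\Up(y)$ for which
\[
d_j(z)=d_j(y)\text{ for all }j,\qquad u_i(z)=u_i(y)\text{ for }i\notin P,\qquad u_i(z)<\infty\text{ for }i\in P.
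\]

\begin{lemma}[Cone Lemma]\label{cone}
For every down-set $Z$ and $x\in Z$, there are $y\in Z\cap\Up(x)$ and $P$ such that $Z\cap\Up(y)=\Cone(y,P)$.
\end{lemma}
\begin{proof}
Choose $y\in Z\cap\Up(x)$ so that as many as possible of the functions $u_i,d_j$ are constant on $Z\cap\Up(y)$. Then, for every $z\in Z\cap\Up(y)$, exactly the same functions are constant on $Z\cap\Up(z)$.

Each $d_j$ attains its minimum on $Z\cap\Up(y)$ at some $z$. It is constant on $Z\cap\Up(z)$, and hence on $Z\cap\Up(y)$. Let $P$ be the set of those $i$ for which $u_i$ is not constant. If $i\in P$ and $z\in Z\cap\Up(y)$, then $u_i$ has no maximum on $Z\cap\Up(z)$, because it would be constant in $Z$ above a point attaining that maximum. So $u_i$ is finite and unbounded on $Z\cap\Up(z)$. In particular, $Z\cap\Up(y)\subseteq\Cone(y,P)$.

Conversely, let $z\in\Cone(y,P)$. Starting from $y$, climb inside $Z$ until $u_i$ exceeds $u_i(z)$, for each $i\in P$ in turn. We reach a point $z'\in Z$ with $z\preceq z'$. Hence $z\in Z$.
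\end{proof}

Let $H$ map $n$-tuples $Z=(Z_1,\ldots,Z_n)$ of down-sets to such tuples. Set operations on tuples are componentwise. Call $H$ \emph{local} if, for every up-set $U$,
\[
Z\cap U\subseteq Z'\quad\text{implies}\quad H(Z)\cap U\subseteq H(Z').
\]
Taking $U=X$ shows that $H$ is monotone, so it has a greatest fixed point.

\begin{lemma}[Acceleration Lemma]\label{acceleration}
Let $H$ be definable, possibly with further set arguments, and local for each value of these arguments. Then its greatest fixed point $Z^*$ is a definable operation of the further arguments.
\end{lemma}
\begin{proof}
For $J\subseteq\{1,\ldots,n\}$, let $Z+_JI$ be the result of adding the set $I$ to the components with index in $J$. Call a pair $(I,J)$ \emph{sustained over $Z$} if $I=\dia{\preceq}\Cone(y,P)$ for some $y,P$, and
\[
I\subseteq H_j(Z+_JI)\quad\text{for all }j\in J.
\]
Let all components of $Z^0$ be empty. Obtain $Z^{r+1}_j$ from $Z^r_j$ by adding $I$ for every pair $(I,J)$ that is sustained over $Z^r$ and has $j\in J$. Each $Z^r$ is a definable tuple of down-sets, since we can quantify over $y$ and there are finitely many $P$ and $J$. We show that $Z^n=Z^*$.

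First, $Z^r\subseteq Z^*$, by induction on $r$. Indeed, if $(I,J)$ is sustained over $Z^r\subseteq Z^*$, then monotonicity gives $Z^*+_JI\subseteq H(Z^*+_JI)$, and so $Z^*+_JI\subseteq Z^*$.

For the converse, put $J(x)=\{j:x\in Z^*_j\}$. Note that $x\preceq z$ implies $J(z)\subseteq J(x)$. It suffices to prove the following.

\smallskip
\emph{Claim.} If $|J(x)|\leq r$ and $j\in J(x)$, then $x\in Z^r_j$.

\smallskip
For $r=0$ this is vacuous. Assume it for $r$, and let $j\in J:=J(x)$ with $|J|\leq r+1$. By Lemma \ref{cone}, choose $y\in Z^*_j\cap\Up(x)$ and $P$ with
\[
V:=Z^*_j\cap\Up(y)=\Cone(y,P).
\]
If some $z\in V$ has $|J(z)|\leq r$, then $z\in Z^r_j$, and so $x\in Z^r_j$. Otherwise $J(z)=J$ for all $z\in V$. Every other $z\in\Up(y)$ has $J(z)\subseteq J\setminus\{j\}$, so the induction hypothesis applies to it. With $I=\dia{\preceq}V$, it follows that $Z^*\cap\Up(y)\subseteq Z^r+_JI$. By locality, for all $l\in J$,
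\[
V\subseteq Z^*_l\cap\Up(y)=H_l(Z^*)\cap\Up(y)\subseteq H_l(Z^r+_JI).
\]
The last set is a down-set, so it includes $I$. Thus $(I,J)$ is sustained over $Z^r$, and $x\in I\subseteq Z^{r+1}_j$.
\end{proof}

\head{Lossy relations.} A relation is \emph{$\preceq$-lossy} if it is given as $\alpha;{\preceq};\beta$, where $\alpha$ and $\beta$ are definable subrelations of $\preceq$. Fix a chain ${\preceq_1}\subseteq\cdots\subseteq{\preceq_k}$ of counting orders, and call a relation \emph{lossy} if it is lossy for one of them. An \emph{expression} is built from set variables by $\cup$, $\cap$ and $\dia{\rho}$, for lossy $\rho$.

\begin{lemma}[Fixed Point Lemma]\label{fixed}
For every expression $E(Y,V_1,\ldots,V_p)$, the greatest fixed point $\nu Y.E$ is a definable operation of $V_1,\ldots,V_p$.
\end{lemma}
\begin{proof}
We use induction on $k$, and omit the $V_i$ from the notation. If $k=0$, then whether $x\in E(Y)$ depends on $Y$ only through whether $x\in Y$. So $\nu Y.E=E(X)$.

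Let $k>0$ and write $\preceq$ for $\preceq_k$. List all subexpressions that begin with a $\preceq$-lossy relation, as $\dia{\alpha_j;{\preceq};\beta_j}E_j$ for $1\leq j\leq n$. Obtain $E'$ from $E$, and each $E'_l$ from $E_l$, by replacing the outermost such subexpressions by the corresponding $\dia{\alpha_j}Z_j$. For tuples $Z$ of down-sets, put
\[
G(Z)=\nu Y.E'(Y,Z),\qquad H_j(Z)=\dia{{\preceq};\beta_j}E'_j(G(Z),Z).
\]
If we regard the sets $\dia{\alpha_j}Z_j$ as new variables, $E'$ uses only the first $k-1$ orders. So $G$ is definable by the induction hypothesis, and hence so is $H$.

We check that $H$ is local. All the relations involved are contained in $\preceq$. Hence, for an up-set $U$, the part inside $U$ of any of our set expressions depends, monotonically, only on the parts inside $U$ of its arguments. Suppose that $Z\cap U\subseteq Z'$. Then
\[
G(Z)\cap U=E'(G(Z),Z)\cap U\subseteq E'(G(Z)\cap U,Z').
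\]
So $G(Z)\cap U\subseteq G(Z')$, and therefore $H(Z)\cap U\subseteq H(Z')$.

By Lemma \ref{acceleration}, the greatest fixed point $Z^*$ of $H$ is definable. It remains to show that $\nu Y.E=G(Z^*)$.

First let $Y=\nu Y.E$ and $Z_j=\dia{{\preceq};\beta_j}E_j(Y)$. Then $E'(Y,Z)=Y$ and $E'_j(Y,Z)=E_j(Y)$. So $Y\subseteq G(Z)$ and $Z\subseteq H(Z)$. It follows that $Z\subseteq Z^*$ and $Y\subseteq G(Z^*)$.

Next let $Y=G(Z^*)$. From $Z^*=H(Z^*)$ we get $Z^*_j=\dia{{\preceq};\beta_j}E_j(Y)$, by induction on the size of $E_j$. Hence $Y=E'(Y,Z^*)=E(Y)$, and $Y\subseteq\nu Y.E$.
\end{proof}

The next lemma will bound the length of witnessing chains.

\begin{lemma}[Shortcut Lemma]\label{shortcut}
Let $\rho_1,\ldots,\rho_r$ be lossy. In every path $x_0\,\rho_{j_1}\,x_1\cdots\rho_{j_n}\,x_n$ with $n\geq2^r$, there are $p<q$ such that $j_p=j_q$ and $x_{p-1}\,\rho_{j_p}\,x_q$.
\end{lemma}
\begin{proof}
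We use induction on $r$, the case $r=0$ being vacuous. Among the indices on the path, choose $j$ whose order $\preceq$ is largest. Since $\alpha,\beta\subseteq{\preceq}$, we have $\rho_j;{\preceq};\rho_j\subseteq\rho_j$. So any two occurrences of $j$ will do. If $j$ occurs only once, the part of the path on one side of it has length at least $2^{r-1}$ and omits $j$.
\end{proof}

\head{Back to profiles.} Fix a non-empty context $\Theta$, and let $T$ be its set of types. A group $B\in\cG$ is \emph{stationary} if $\Theta|B=\Theta$. For such $B$, write $t\sqsubseteq_Bt'$ if $t$ and $t'$ agree on the rigid atoms $P\xi$, and every wide formula in $t$ whose operator covers $B$ is in $t'$. For $\mathbf{S5}$ we also require the converse. Write $m\preceq_Bm'$ if some matching from $m$ to $m'$ pairs only types with $t\sqsubseteq_Bt'$. For $U\subseteq T$, put $m(U)=\sum_{t\in U}m(t)$.

\begin{lemma}\label{hall}
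We have $m\preceq_Bm'$ iff $m(U)\leq m'(U)$ for all $\sqsubseteq_B$-up-sets $U$, and $m(U)\geq m'(U)$ for all $\sqsubseteq_B$-down-sets $U$. Hence $\preceq_B$ is a counting order, and a vector with finite entries can be cancelled from both sides of $\preceq_B$.
\end{lemma}
\begin{proof}
The inequalities are clearly necessary. Assume them. The elements of $m$ whose type has finite multiplicity are finitely many. By Hall's marriage theorem and the inequalities for up-sets, they can be mapped injectively into $m'$ along $\sqsubseteq_B$. Each type of infinite multiplicity in $m$ lies below a type of infinite multiplicity in $m'$, so the injection extends to all of $m$. Dually, there is an injection of $m'$ into $m$ along the converse of $\sqsubseteq_B$. The Cantor--Bernstein construction gives a bijection each of whose pairs comes from one of these two injections.
\end{proof}

The following lemma is our only use of the absence of forks.

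\begin{lemma}\label{chain}
If there is no fork, the orders $\preceq_B$ for stationary $B$ form a chain.
\end{lemma}
\begin{proof}
A longest formula in $\Theta$ belongs to $\Theta|B$ only if it begins with an operator covering $B$. So one operator covers all stationary groups, and their sets $\cR_B$ form a chain. Wide formulas begin with de re operators, so $\cR_B\subseteq\cR_{B'}$ implies ${\preceq_{B'}}\subseteq{\preceq_B}$.
\end{proof}

\begin{lemma}[Decomposition Lemma]\label{decomposition}
For stationary $B$ and types $t,t'$, the relation $\{(m,m'):(m,t)\to_B(m',t')\}$ is effectively a finite union of $\preceq_B$-lossy relations.
\end{lemma}
\begin{proof}
For a type $u$, obtain $u^\flat$ by deleting the wide formulas $O\psi$ such that $O$ covers $B$ and $\psi\notin u$. For a vector $m$, obtain $m^\flat$ by doing this to the type of every element. If $u$ occurs in a profile, then $u^\flat\sqsubseteq_Bu$; indeed, for $\mathbf{S4}$ and $\mathbf{S5}$ we have $u^\flat=u$, by (b) and (c).

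Call two sets of thin formulas \emph{thinly compatible} if they satisfy clauses 1 and 2 for thin box formulas and name atoms. If $u,u'$ are $B$-compatible, then their thin parts are thinly compatible and $u\sqsubseteq_Bu'^\flat$. The converse holds whenever $u'$ occurs in a profile.

Choose thinly compatible sets $\kappa,\kappa'$, and a list of at most $2|\Sigma(\Theta)|+1$ pairs of $B$-compatible types, beginning with $(t,t')$. There are finitely many such choices. Let $p$ and $p'$ be the vectors counting the first and the second members of the listed pairs. Define
\[
\begin{array}{l}
\alpha=\{(p+w,\ p'^\flat+w):\ p+w\text{ is a $\Theta$-profile, all types in $w$ have thin part }\kappa\},\\[3pt]
\beta=\{(p'^\flat+w'^\flat,\ p'+w'):\ p'+w'\text{ is a $\Theta$-profile, all types in $w'$ have thin part }\kappa'\}.
\end{array}
\]
These relations are definable by Lemma \ref{profiles}, and contained in $\preceq_B$ by the remarks above. By Lemma \ref{hall} we can cancel $p'^\flat$. So $\alpha;{\preceq_B};\beta$ relates $m$ to $m'$ iff $m=p+w$ and $m'=p'+w'$ as described, with $w\preceq_Bw'^\flat$. In that case $w$ and $w'$ have a matching by $B$-compatible pairs. Adding the listed pairs gives $(m,t)\to_B(m',t')$.

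Conversely, take a matching that witnesses $(m,t)\to_B(m',t')$. List one of its pairs of types $(t,t')$, followed by every other pair in which one member is the only element on its side satisfying some thin formula. At most $2|\Sigma(\Theta)|+1$ pairs are listed. By (a), the remaining elements of $m$ all have the same thin part $\kappa$, and those of $m'$ all have the same thin part $\kappa'$. If no elements remain, take $\kappa=\kappa'=\emptyset$. These sets are thinly compatible, and the rest of the matching gives $w\preceq_Bw'^\flat$.
\end{proof}

\noindent\emph{\textbf{Proof of Proposition \ref{definable}.}} We use induction on $|\Theta|$. For $\Theta=\emptyset$, conditions (*) and (**) are vacuous, and Lemma \ref{profiles} applies.

Let $\Theta\neq\emptyset$. The conditions for $\Theta$ refer only to subcontexts of $\Theta$. So $Q^*(\Theta)$ is the greatest set $Y$ of $\Theta$-profiles that satisfies them when $Y$ is used for $\Theta$ and $Q^*$ for all smaller contexts. We write these conditions as an expression over the chain of Lemma \ref{chain}, with definable sets as parameters. Put
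\[
N_A^{t,t'}(W)=
\begin{cases}
\{m:(m,t)\to_A(m',t')\text{ for some }m'\in W\}&\text{if $A$ is stationary},\\
\{m:(m,t)\to_A(m',t')\text{ for some }m'\in Q^*(\Theta|A)\}&\text{otherwise}.
\end{cases}
\]
In the first case this is an expression in $W$, by Lemma \ref{decomposition}. In the second it is a fixed set, definable by the induction hypothesis. Condition (*) for $t$ and $K_A\psi\in\Theta\setminus t$ says that $m$ belongs to
\begin{equation}\label{Kcond}
\{m:m(t)=0\}\ \cup\ \bigcup_{t'\not\ni\psi}N_A^{t,t'}(Y).
\end{equation}

Now let $\gamma=C_\gA^\theta\psi\in\Theta$. If $\psi\notin t$, put $W^0_t=X$. Otherwise let $W^0_t$ be the union of the fixed sets $N_A^{t,t'}$, over non-stationary $A\in\gA$ and types $t'$ with $\theta\in t'$ and $\gamma\notin t'$. Put
\[
W^{n+1}_t=W^0_t\ \cup\ \bigcup\{N_A^{t,t'}(Y\cap W^n_{t'}):A\in\gA\text{ stationary},\ \theta\in t'\}.
\]
In a smaller context, a type occurring in a member of $Q^*$ starts a witnessing chain iff it omits $\gamma$. This follows from (**) and the note after it. Thus $W^n_t$ expresses the existence of a witnessing chain that, after at most $n$ stationary steps, either ends or enters a smaller context.

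We can bound $n$. Index the lossy relations of Lemma \ref{decomposition} so that each index determines $A$, $t$ and $t'$, and let $r$ be the number of indices. By Lemma \ref{shortcut}, any $2^r$ consecutive stationary steps can be shortened. The shortcut joins two steps with the same index, so the distinguished types still fit together, and it introduces no new profile. Hence (**) for $\gamma\notin t$ says that $m$ belongs to
\begin{equation}\label{Ccond}
\{m:m(t)=0\}\ \cup\ W_t^{2^r}.
\end{equation}

Let $E(Y)$ be the intersection of the set of $\Theta$-profiles with all the sets (\ref{Kcond}) and (\ref{Ccond}). Then $Q^*(\Theta)=\nu Y.E$, which is definable by Lemma \ref{fixed}. All the constructions are effective, uniformly in the signature.\qed

\section{Undecidability in the Presence of a Fork}\label{undec}

Suppose that $O\in\cO$ covers $B_0,B_1\in\cG$ and that, for $p\in\{0,1\}$, some $O_p\in\cR$ covers $B_p$ but not $B_{1-p}$. We reduce from the problem of whether a two-counter machine has an infinite run from its initial state $q_0$ with empty counters. A transition $(q,\iota,q')$ has an instruction $\iota$ that increments a counter, decrements it, or tests it for zero.

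Take two pairs $U^p=(U^p_1,U^p_2)$ of flexible unary predicates, and letters $q^0,q^1$ for each machine state $q$. Let $\mathit{Step}_\iota(V,U)$ say that the pair $U$ results from the pair $V$ by $\iota$. For an increment of counter $j$ we use
\[
\forall\xi(V_j\xi\to U_j\xi)\wedge\exists^{=1}\xi(U_j\xi\wedge\neg V_j\xi).
\]
For a decrement we exchange $U_j$ and $V_j$, and for a zero test we say that both are empty. In each case we add that the other counter is unchanged. Let $\chi$ be the conjunction, over all $p,j,q$, of
\[
\begin{array}{c}
\forall\xi\,\big((U^p_j\xi\to O_p\,U^p_j\xi)\wedge(\neg U^p_j\xi\to O_p\neg U^p_j\xi)\big),\\[5pt]
q^p\ \to\ \displaystyle\bigvee_{(q,\iota,q')}\big(\mathit{Step}_\iota(U^{1-p},U^p)\wedge\dia{K_{B_p}}q'^{\,1-p}\big).
\end{array}
\]
Put $\varphi:=q_0^0\wedge\neg\exists\xi(U^1_1\xi\vee U^1_2\xi)\wedge\chi\wedge O\chi$.

\medskip
\noindent\emph{\textbf{Proof of Theorem \ref{main}, case of a fork.}} Suppose that $s_0\models\varphi$. The relation of $O$ is transitive and includes $R_{B_0}$ and $R_{B_1}$, so $\chi$ holds at every state reached by such steps. We therefore obtain an infinite chain $s_0R_{B_0}s_1R_{B_1}s_2\cdots$. At $s_n$, with $p=n\bmod2$, the pair $U^p$ results from $U^{1-p}$ by the next instruction. It is passed unchanged to $s_{n+1}$, because $O_p$ covers $B_p$. The sizes of these finite sets describe an infinite run.

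Conversely, take an infinite run. Let the states and the values be the natural numbers. Label the edge from $n$ to $n+1$ by $B_{n\bmod2}$, and define the relations $R_a$ from these edges as in the unravelling. At state $n$, with $p=n\bmod2$, make only the letter $q^p$ true, where $q$ is the $n$-th machine state. Interpret $U^{1-p}$ and $U^p$ by initial segments of $\mathbb{N}$ whose sizes are the counter values at times $n$ and $n+1$, respectively. Give all constants and basic variables the value $0$. Then $U^p$ is the same at both ends of a $B_p$-edge. The relation of $O_p$ uses only such edges, because $O_p$ does not cover $B_{1-p}$. So $\chi$ holds everywhere, and $\varphi$ holds at $0$.\qed

\section{Decidability for the Dynamic Logic}

We remove events by the reduction method of \cite{BS25}, which extends to quantifiers because updates do not change the set of values. For static terms and formulas define
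\[
\begin{array}{lll}
c^e=c,\quad v^e=\sigma(v),&(x|_\theta y)^e=x^e|_{\theta^e}y^e,&(x_A^\theta)^e=(x^e)_{e(A)}^{pre_e\wedge\theta^e},\\[5pt]
(K_A\psi)^e=K_{e(A)}(pre_e\to\psi^e),\quad&(C_\gA^\theta\psi)^e=C_{e[\gA]}^{pre_e\wedge\theta^e}\psi^e.\quad&
\end{array}
\]
The translation commutes with all other constructs. It preserves free variables, and $C_\gA^\theta$ is applied only to sentences, so it stays within $QKV$.

\begin{lemma}
If $s\models pre_e$ in $\bM$, then $x$ and $\varphi$ have the same value and extension at $s$ in $e(\bM)$ as $x^e$ and $\varphi^e$ have at $s$ in $\bM$. Hence $[e]\varphi$ is equivalent to $pre_e\to\varphi^e$.
\end{lemma}
\begin{proof}
We use simultaneous induction on terms and formulas. The relation of a group $A$ in $e(\bM)$ is $\bigcap_{a\in A}R_{\sigma(a)}=R_{e(A)}$, restricted to the states satisfying $pre_e$. This gives the cases of $K_A$, $C_\gA^\theta$ and $x_A^\theta$. The case of $v$ is the definition of the update, and the other cases are immediate.
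\end{proof}

\noindent\emph{\textbf{Proof of Theorem \ref{dynamic}.}} Eliminate the dynamic modalities, innermost first. In part 1, the resulting sentence belongs to the fork-free signature (ii). In part 2, every operator applied to an open formula becomes some $K_{A_k}$, where
\[
A_k=e_1(e_2(\cdots e_k(\{i\})\cdots)),\qquad 0\leq k\leq n.
\]
The maps $A\mapsto e_j(A)$ are monotone and $i\in e_{k+1}(\{i\})$, so $A_k\subseteq A_{k+1}$. Thus the resulting sentence belongs to a signature of kind (iii). In both cases Theorem \ref{main} applies.\qed

\medskip
By Theorem \ref{main}, part 1 fails for three agents, and it fails with common knowledge. In part 2 the restriction to one protocol is needed. On non-modal formulas, $[!(i:a)]K_i$ and $[!(i:b)]K_i$ act as $K_{\{i,a\}}$ and $K_{\{i,b\}}$, and together with $O=K_i$ they express the sentence of Section \ref{undec}.

\section{Conclusions}

We have determined when monodic quantification and counting can be combined decidably with distributed knowledge, common knowledge and hypothetical values. Undecidability arises exactly when one operator ranges over two incomparable ways of passing on unboundedly many values. Otherwise the attainable numerical profiles are definable in Presburger arithmetic, so one can also compute optimal bounds, such as the least number of candidates that a protocol may leave to an intruder.

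We have not given an axiomatization, nor determined the complexity of the decidable cases. It also remains to treat models with finitely many states, and the forms of common knowledge that arise from private data-exchange events.

\end{document}
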